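# Identifiability of group testing regression with a shape-free dilution curve and unknown assay accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

In Dorfman group testing, prevalence, dilution and testing error all affect how often pools read positive. Yang and Hong (2026) separated prevalence from a shape-free dilution curve assuming known sensitivity and specificity, no covariates, two pool sizes with a common fraction of positives, and a prevalence below that fraction. We give a necessary and sufficient condition for identification in the regression model when sensitivity, specificity, the pooled false-positive rate, the curve and the risk function are all unknown. Under random pooling and nonconstant risk, every parameter is identified unless there is a single pool size and the curve is geometric. A logistic link with a continuous risk factor removes this exception. Without covariates, any two pool sizes identify every parameter if either sensitivity or specificity is known. If neither is known, almost every parameter is identified exactly when there are at least three sizes or two sizes with a common factor. Here "almost every" cannot be replaced by "every", or even by "every nonlinear curve".

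## 1 Introduction

A screening laboratory can save tests by assaying mixtures of specimens and returning to the individual specimens only when a mixture is positive (Dorfman, 1943). The results are often used to estimate how risk depends on covariates. No true status is observed, however. A low rate of positive pools may reflect a rare infection, an insensitive assay, or positives that were diluted below the detection limit. Whether these explanations can be told apart is a question of identifiability.

Regression methods have handled dilution through a biomarker distribution (McMahan et al., 2013; Delaigle and Hall, 2015) or a one-parameter curve (Warasi et al., 2017). The BADGER model of Yang and Hong (2026) allows any nondecreasing function of the fraction of positives, and its sampler also updates the sensitivity and specificity. Their Proposition 1, the closest earlier result, covers a special case of this model. It identifies the prevalence and the curve when the accuracy is known, there are no covariates, two pool sizes share a fraction strictly between 0 and 1, and the prevalence is known to lie below that fraction.

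Unknown accuracy has been studied in models without dilution. Hui and Walter (1980) recover the error rates of two tests from two populations of different prevalence. Huang et al. (2017) show that pooled readings alone require three pool sizes. Duan et al. (2021) characterize identifiability for logistic regression with a misclassified outcome. None of these results allows an unknown dilution curve. Our contributions are as follows.

1. *An exact condition for the regression model.* Under random pooling, two distinct risks identify the accuracy, the curve and a nonparametric risk function, with one explicit exception (Theorem 1).
2. *Arbitrary pooling.* For pools of five or more, the same conclusion holds for almost every curve, however the pools are formed (Theorem 2).
3. *A classification of designs without covariates.* We determine which sets of pool sizes suffice when both, one or neither of the accuracy parameters is known (Proposition 1 and Theorem 3). For two sizes, a shared fraction is needed only when neither is known.
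4. *Exceptional curves.* Without covariates and with unknown accuracy, no choice of sizes identifies a linear curve unless the assay is perfect, and some nonlinear curves also fail. The no-dilution curve is identified with sizes 5 and 10, among others (Proposition 2).

Section 2 defines the model, Section 3 states the results and Section 4 concludes. All proofs are in Supplement A.

## 2 Group Testing Regression with Dilution

### 2.1 Pools, Retests and the Curve

Consider a pool of size $c$ whose members have covariates $x_1,\dots,x_c$ in a set $\mathcal X$. Their true statuses are independent, and member $i$ is positive with probability $p(x_i)\in(0,1)$. The *risk function* $p$ is unrestricted unless we say otherwise.

If $k$ members are positive, the pool gives the reading $Z=1$ with probability $h(k,c)$, and $Z=0$ otherwise. When $Z=1$ we also observe retests $Y_1,\dots,Y_c$. Given the statuses, these are independent of each other and of $Z$, with sensitivity $\mathrm{Se}$ and specificity $\mathrm{Sp}$. We adopt the usual convention $\mathrm{Se}+\mathrm{Sp}>1$.

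Let $\mathcal C$ be the finite set of pool sizes and $\mathcal G=\{k/c: c\in\mathcal C,\ 0\le k\le c\}$ the grid of fractions. Following Yang and Hong (2026), we take
$$
h(k,c)=H(k/c),\qquad H\text{ nondecreasing on }\mathcal G,\qquad 0<\varphi=H(0)<H(1)=\mathrm{Se}.
$$
The parameter is $\theta=(p,\mathrm{Se},\mathrm{Sp},H)$. For fixed $\mathrm{Se}$, a curve is a point of $\mathbb R^m$ with $m=|\mathcal G|-1$, and "almost every curve" refers to Lebesgue measure on that space.

### 2.2 Designs and Identification

A *design* is the set of pools $(x_1,\dots,x_c)$ that can occur. We assume that every $x\in\mathcal X$ belongs to some pool. Under *random pooling* the design contains all of $\mathcal X^c$ for each $c\in\mathcal C$.

Two parameters are *equivalent* if they give the same distribution of the observations for every pool in the design. A parameter is *identified* if it is equivalent to no other. When a quantity is called *known*, we compare only parameters that agree on it. A parameter identified in this model is also identified in any submodel that contains it, such as one with a logistic link or a Bernstein curve.

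## 3 Identifiability

### 3.1 Known Accuracy

Yang and Hong (2026, Supplement A.2) note that with one pool size the ends of the curve carry information about the prevalence. Using the upper end settles the case of known accuracy.

**Proposition 1 (Known accuracy).** *If $\mathrm{Se}$ and $\mathrm{Sp}$ are known, every parameter is identified in every design.*

The proof needs only $\mathrm{Se}+\mathrm{Sp}\ne1$, so this contains their proposition. The remaining results concern unknown accuracy.

### 3.2 Unknown Accuracy with Covariates

**Theorem 1 (Covariates).** *Suppose that pooling is random, $p$ is not constant, and no part of $\theta$ is known. Then $\theta$ is identified unless*
$$
\mathcal C=\{c\}\quad\text{and}\quad h(k,c)=\varphi^{1-k/c}\,\mathrm{Se}^{k/c},\qquad k=0,\dots,c. \tag{1}
$$
*If (1) holds and $\mathrm{Sp}<1$, then $\theta$ is not identified. Even under (1), it is identified within each of the following submodels:*

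*(a) $\varphi=1-\mathrm{Sp}$;*

*(b) $\mathrm{logit}\,p(x)$ is affine in $x$, provided $\mathcal X$ contains four collinear points with distinct risks.*

Thus a single binary risk factor is enough, with any two pool sizes or with one size and a curve that is not geometric. By (b), the logistic model of Yang and Hong is identified at every curve once a continuous covariate has a nonzero slope.

The idea is that of Hui and Walter (1980). A member's own retest is one test of that member, and the pooled reading together with the other retests acts as a second. Condition (1) is the case in which the other retests add nothing to the second test. The four-point condition in (b) is that of Duan et al. (2021, Lemma 1).

When pools are formed by sorting or stratifying, some combinations of covariates never occur. The next result allows any such restriction.

**Theorem 2 (Arbitrary pooling).** *Let $c\ge5$, and suppose that the pools of size $c$ contain, between them, two individuals with different risks. Then $\theta$ is identified, with no part of it known, provided that*

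*(i) the matrix with entries $h(i+j,c)$, $0\le i\le2$, $0\le j\le c-2$, has rank 3; and*

*(ii) the polynomial $\sum_k\binom ck h(k,c)t^k$ has $c$ distinct complex roots, and no Möbius transformation other than the identity permutes them.*

*For each $\mathrm{Se}$, almost every curve satisfies (i) and (ii).*

### 3.3 Unknown Accuracy without Covariates

Under random pooling, a constant risk function can be equivalent only to another constant one, because $\mathrm{pr}(Z=1)$ for the pool $(x,\dots,x)$ is strictly increasing in $p(x)$. The case left open by Theorem 1 is therefore the model without covariates. Two sizes share a fraction in $(0,1)$ exactly when they are not coprime.

**Theorem 3 (Pool sizes).** *Suppose there are no covariates.*

*(a) With one pool size, and at least one of $\mathrm{Se}$ and $\mathrm{Sp}$ unknown, no parameter with a strictly increasing curve is identified.*

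*(b) With two or more sizes, and either $\mathrm{Se}$ or $\mathrm{Sp}$ known, every parameter is identified.*

*(c) Suppose that neither is known, and that $\mathcal C$ contains three sizes or two sizes that are not coprime. Then, for every $(p,\mathrm{Se},\mathrm{Sp})$, the parameter is identified for all curves outside the zero set of a nonzero polynomial.*

*(d) If neither is known and $\mathcal C$ consists of two coprime sizes, the parameters that are not identified contain a nonempty open set.*

Part (c) is generic identifiability in the sense of Allman et al. (2009). By (a) and (d), its condition on the sizes is also necessary. Table 1 collects the cases.

**Table 1.** Identification without covariates.

| Pool sizes | Se and Sp known | One known | Neither known |
|---|---|---|---|
| One | always | fails at every strictly increasing curve | fails at every strictly increasing curve |
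| Two, coprime | always | always | fails on an open set |
| Two with a common factor, or at least three | always | always | almost everywhere |

It is natural to ask which curves are exceptional in (c).

**Proposition 2 (Special curves).** *Suppose there are no covariates and neither $\mathrm{Se}$ nor $\mathrm{Sp}$ is known. In (a) and (b), fix any $(p,\mathrm{Se},\mathrm{Sp})$ with $(\mathrm{Se},\mathrm{Sp})\ne(1,1)$.*

*(a) For every $\mathcal C$, a linear curve $H(\xi)=\varphi+(\mathrm{Se}-\varphi)\xi$ is not identified.*

*(b) If $\mathcal C=\{c,d\}$ with $c+d\ge2\gcd(c,d)+3$, some strictly increasing nonlinear curves are not identified.*

*(c) The no-dilution curve, $H(\xi)=\mathrm{Se}$ for $\xi>0$, is identified whenever $\mathcal C$ contains three sizes, or two sizes whose greatest common divisor is at least 3.*

Under a linear curve the pool behaves like a test of one randomly chosen member, so changing its size gives no new information. Sizes 5 and 10 satisfy both (b) and (c). In that design some nonlinear curves are confounded with the accuracy, but the absence of dilution is never equivalent to its presence.

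## 4 Conclusion

We have shown that Dorfman data identify a shape-free dilution model without a validation sample, provided that risk varies and pools are formed at random. The only exception is a geometric curve with a single pool size. When risk does not vary, the pool sizes must do the work. Any two sizes suffice if one accuracy parameter is known. Otherwise, identification of almost every parameter requires a common factor or a third size.

Some questions remain open. We have no closed form for the whole exceptional set in Theorem 3(c). The almost-everywhere statements concern the full grid of curve values, and need not carry over to a low-dimensional family of curves. Theorem 2 does not cover pools of fewer than five. Finally, identification does not guarantee precision, so our results are compatible with the weak finite-sample information about $\mathrm{Se}$ reported by Yang and Hong (2026).

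## Supplement A Derivations

Write $a=\mathrm{Se}$, $b=1-\mathrm{Sp}$ and $q=1-p$, so that $0\le b<a\le1$. Primes mark a second parameter $\theta'$, and $\Delta=a'-b'$. We use twice the following consequence of Rolle's theorem: a real exponential sum with at most $n$ distinct exponents has at most $n-1$ real zeros, unless all its coefficients vanish.

### A.1 Equivalence in Matrix Form

Index rows and columns by $\{0,1\}$ and put
$$
M=\begin{pmatrix}1-b&1-a\\ b&a\end{pmatrix},\qquad D(x)=\begin{pmatrix}q(x)&0\\0&p(x)\end{pmatrix}.
$$
Let $\mathbf h_c$ be the vector with entries $h(|\mathbf u|,c)$, $\mathbf u\in\{0,1\}^c$, where $|\mathbf u|=\sum_iu_i$. The probabilities $\mathrm{pr}(Z=1,\mathbf Y=\mathbf y)$ form the vector $\{MD(x_1)\otimes\dots\otimes MD(x_c)\}\mathbf h_c$, and they determine $\mathrm{pr}(Z=0)$. Hence $\theta'$ is equivalent to $\theta$ if and only if
$$
\{N(x_1)\otimes\dots\otimes N(x_c)\}\,\mathbf h_c=\mathbf h'_c \tag{A.1}
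$$
for every pool in the design, where
$$
N(x)=D'(x)^{-1}QD(x),\qquad Q=M'^{-1}M=\frac1\Delta\begin{pmatrix}a'-b&a'-a\\ b-b'&a-b'\end{pmatrix}.
$$
The columns of $Q$ sum to one, and $\det Q=(a-b)/\Delta>0$.

*Proof of Proposition 1.* Here $Q=I$. For any pool, (A.1) says that
$$
h(|\mathbf u|,c)\prod_ip(x_i)^{u_i}q(x_i)^{1-u_i}
$$
is the same under $\theta$ and $\theta'$ for every $\mathbf u$. These numbers are positive. Comparing the vectors with $|\mathbf u|=1$ shows that the members' odds under $\theta'$ are a common multiple $\delta$ of their odds under $\theta$. Taking $\mathbf u=(1,\dots,1)$ gives $\prod_ip'(x_i)=\prod_ip(x_i)$, so $\delta=1$. The risks therefore agree, and then $h'(\cdot,c)=h(\cdot,c)$. $\square$

**Lemma A.1.** *Let $\theta'$ be equivalent to $\theta$. If $p(x)\ne p(\tilde x)$ and $N(x)$ is proportional to $N(\tilde x)$, then $\theta'=\theta$.*

*Proof.* Suppose that row $i$ of $Q$ has two nonzero entries. Their ratio in $N(x)$ is $(Q_{i1}/Q_{i0})\,p(x)/q(x)$, which differs between $x$ and $\tilde x$, contradicting proportionality. So each row of $Q$ has exactly one nonzero entry. The column sums and the positive determinant force $Q=I$. Thus $(a',b')=(a,b)$, and Proposition 1 applies. $\square$

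### A.2 Proof of the Covariate Result

*Two pools suffice outside (1).* Let $\theta'$ be equivalent to $\theta$, and choose $x,\tilde x$ with different risks. For $c\in\mathcal C$, subtract the equations (A.1) for the pools $(x,x,\dots,x)$ and $(\tilde x,x,\dots,x)$. Cancelling the invertible factors that belong to members $2,\dots,c$ leaves
$$
\{N(x)-N(\tilde x)\}\begin{pmatrix}h(k,c)\\h(k+1,c)\end{pmatrix}=0,\qquad 0\le k<c,\quad c\in\mathcal C.
$$
If these vectors span $\mathbb R^2$, then $N(x)=N(\tilde x)$ and Lemma A.1 gives $\theta'=\theta$. Otherwise all the ratios $h(k+1,c)/h(k,c)$ equal one number $\kappa$. Then $\kappa^c=a/\varphi>1$ for each $c\in\mathcal C$. So there is only one size, and (1) holds.

*The geometric case.* Under (1), $\mathbf h_c$ is the $c$th tensor power of $(\varphi^{1/c},a^{1/c})^{\mathsf T}$. By (A.1) for a pool $(x,\dots,x)$, the vector $\mathbf h'_c$ of any equivalent parameter is also a tensor power, so $\theta'$ satisfies (1) too. For such parameters
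$$
\mathrm{pr}(Z=1,\mathbf Y=\mathbf y)=\prod_iL(x_i,y_i),\qquad L(x,\cdot)=MD(x)(\varphi^{1/c},a^{1/c})^{\mathsf T}.
$$
The entries of $L$ are positive, so equivalence means $L'=L$. In the coordinates $(L(x,0)+L(x,1),\,L(x,1))$, this reads
$$
q(x)P_0+p(x)P_1=q'(x)P_0'+p'(x)P_1'\quad\text{for all }x, \tag{A.2}
$$
where $P_0=\varphi^{1/c}(1,b)$ and $P_1=a^{1/c}(1,a)$.

Suppose $b>0$, and take
$$
P_1'=P_1,\qquad P_0'=P_0-\varepsilon(P_1-P_0),\qquad p'=\frac{p+\varepsilon}{1+\varepsilon}.
$$
For small $\varepsilon>0$ this defines a parameter $\theta'\ne\theta$ satisfying (1) and (A.2). Hence $\theta$ is not identified.

*Submodel (a).* Since $p$ is not constant, (A.2) puts $P_0,P_1,P_0',P_1'$ on one line. When $\varphi=b$ and $\varphi'=b'$, all four points also lie on the strictly convex curve $\{(w,w^{c+1}):w>0\}$, which meets a line at most twice. Ordering by the first coordinate gives $P_0'=P_0$ and $P_1'=P_1$, and then $p'=p$.

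*Submodel (b).* The first coordinate of (A.2) gives $p'=\alpha+\gamma p$ with $\gamma>0$. In terms of the odds $o=p/q$ and $o'=p'/q'$, this is
$$
(1-\alpha-\gamma)\,oo'+(1-\alpha)\,o'-(\alpha+\gamma)\,o-\alpha=0.
$$
Parametrize the line through the four points by $t$. Then $o\propto e^{\beta t}$ and $o'\propto e^{\beta't}$, where $\beta\beta'>0$ because the risks are distinct and $\gamma>0$.

The left side is an exponential sum with exponents $\beta+\beta',\beta',\beta,0$, and it has four zeros. The exponents $\beta+\beta'$ and $0$ each occur only once, so their coefficients vanish. Thus $\alpha=0$, $\gamma=1$ and $p'=p$. Now (A.2), at two different risks, gives $P_0'=P_0$ and $P_1'=P_1$. This proves Theorem 1. $\square$

### A.3 Proof of the Arbitrary-Pooling Result

*Members of one pool.* We use a swap of two tensor factors, as in Migdał et al. (2013). Take any two members of a pool of size $c$, label them 1 and 2, and write $N_i=N(x_i)$. Both $\mathbf h_c$ and $\mathbf h_c'$ are symmetric, so (A.1) remains true when $N_1$ and $N_2$ are exchanged. Cancelling the other factors gives
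$$
N_1S_jN_2^{\mathsf T}=N_2S_jN_1^{\mathsf T},\qquad S_j=\begin{pmatrix}h(j,c)&h(j+1,c)\\h(j+1,c)&h(j+2,c)\end{pmatrix},\quad 0\le j\le c-2.
$$
By (i), the $S_j$ span the symmetric $2\times2$ matrices. So $T=N_2^{-1}N_1$ satisfies $TS=ST^{\mathsf T}$ for every symmetric $S$. Taking $S=I$ shows that $T$ is symmetric. It then commutes with all symmetric matrices, and is scalar.

*Members of different pools.* Let $x$ and $\tilde x$ be members of pools of size $c$ with different risks. By the first step, both $N(x)^{\otimes c}\mathbf h_c$ and $N(\tilde x)^{\otimes c}\mathbf h_c$ are nonzero multiples of $\mathbf h_c'$. Thus $R=N(\tilde x)^{-1}N(x)$ satisfies $R^{\otimes c}\mathbf h_c\propto\mathbf h_c$.

The binary form $\Gamma(\mathbf z)=\sum_k\binom ckh(k,c)z_0^{c-k}z_1^k$ therefore satisfies $\Gamma(R^{\mathsf T}\mathbf z)\propto\Gamma(\mathbf z)$. The Möbius transformation defined by $R^{\mathsf T}$ permutes its roots, so $R$ is scalar by (ii). Lemma A.1 gives $\theta'=\theta$.

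*The conditions hold almost everywhere.* For (i), the Hankel determinant of $h(0,c),\dots,h(4,c)$ is a nonzero polynomial in free coordinates of the curve.

For (ii), regard the roots as variables. A Möbius transformation that fixes all of them is the identity. Since $c\ge5$, any other permutation sends some set of four roots to a different set. Equality of the two cross-ratios is then a nontrivial equation, because one side involves a root absent from the other. So (ii) fails only within a proper algebraic set of root vectors. The map from roots to coefficients is finite, so the corresponding coefficients also lie in a proper algebraic subset of $\mathbb C^c$. Such a set meets $\mathbb R^c$ in a null set. This proves Theorem 2. $\square$

### A.4 Proof of the Pool-Size Result

Without covariates, write the two rows of $N$ as polynomials $W(t)=w_0+w_1t$ and $V(t)=v_0+v_1t$, where
$$
w_0=\frac{q(a'-b)}{\Delta q'},\quad w_1=\frac{p(a'-a)}{\Delta q'},\quad v_0=\frac{q(b-b')}{\Delta p'},\quad v_1=\frac{p(a-b')}{\Delta p'}.
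$$
For a polynomial $P=\sum_jP_jt^j$ of degree at most $c$, let $[P]_c=\sum_jP_jH(j/c)$. Then (A.1) becomes
$$
h'(k,c)=[V^kW^{c-k}]_c. \tag{A.3}
$$
Given $\theta$, an equivalent parameter is thus determined by $\eta'=(p',a',b')$. A triple $\eta'$ yields one exactly when
$$
[V^c]_c=a'\quad(c\in\mathcal C),\qquad [V^kW^{c-k}]_c=[V^lW^{d-l}]_d\quad(c,d\in\mathcal C,\ k/c=l/d), \tag{A.4}
$$
and the resulting curve $H'$ is nondecreasing with $0<H'(0)<H'(1)$.

With $\pi=pa+qb$, we have
$$
V(1)=\frac{\pi-b'}{\Delta p'},\qquad W(1)=\frac{a'-\pi}{\Delta q'},\qquad p'V(1)+q'W(1)=1. \tag{A.5}
$$
Because $h$ is positive and nondecreasing, $\mathrm{pr}(Y_1=1\mid Z=1)$ lies in $[\pi,a)$. Under an equivalent parameter it also lies in $(b',a')$. Hence $b'<a$ and $a'>\pi>b$, so $v_1$, $w_0$ and $W(1)$ are positive.

**Part (a).** Choose $(a',b')\ne(a,b)$ close to $(a,b)$, keeping a known coordinate fixed. The polynomial $p'V$ does not involve $p'$. The only equation in (A.4) is $p'^c=[(p'V)^c]_c/a'$, and it has a solution $p'$ close to $p$. The curve (A.3) is then close to $H$, so it is positive and strictly increasing.

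**Part (b).** If $b'=b$, then $V=v_1t$, and (A.4) gives $av_1^c=a'$ for two sizes $c$. Hence $v_1=1$ and $a'=a$.

If $a'=a$, then $W=w_0$, and $\varphi'=\varphi w_0^c$ for two sizes. Hence $w_0=1$, and $V(1)=1$ by (A.5). Exchanging $\theta$ and $\theta'$ if necessary, we may assume $b'\le b$, that is, $v_0\ge0$. The coefficients of $V^c$ are then probabilities, so
$$
a=[V^c]_c\le a-(a-\varphi)v_0^c.
$$
Thus $v_0=0$ and $b'=b$. In both cases Proposition 1 completes the proof.

**Part (c).** Fix $(p,a,b)$. By (b), an equivalent $\theta'\ne\theta$ has $a'\ne a$ and $b'\ne b$. So $\eta'$ lies in the set $E$ of admissible triples for which $v_1,w_0>0$ and $v_0,w_1\ne0$. On $E$ put
$$
r=\frac{v_1}{v_0}=\frac{p(a-b')}{q(b-b')},\qquad s=\frac{w_1}{w_0}=\frac{p(a'-a)}{q(a'-b)}.
$$
These numbers are nonzero, and they are distinct because $N$ is invertible. They determine $b'$ and $a'$, so $(r,s,p')$ are coordinates on $E$.

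For fixed $\eta'$, (A.4) is a linear system in the $m$ values $H(\xi)$, $\xi\in\mathcal G\setminus\{1\}$. Let $\rho(\eta')$ be the rank of its coefficient matrix. We will show that
$$
\rho\ge2\text{ on }E,\qquad \dim\{\rho\le2\}\le1,\qquad \dim\{\rho\le3\}\le2. \tag{A.6}
$$

*The rank bounds imply (c).* We use three standard properties of semialgebraic sets (Bochnak et al., 1998, Sections 2.8 and 9.3):

- the dimension of a set is at most that of its projection plus the largest dimension of a fibre;
- projection does not increase dimension;
- a set of dimension less than $m$ in $\mathbb R^m$ lies in the zero set of a nonzero polynomial.

The solutions $(\eta',H)$ of (A.4) with $\rho(\eta')=j$ form a set of dimension at most $\dim\{\rho=j\}+m-j$. By (A.6) and $\dim E\le3$, this is at most $m-1$ for every $j$. Projecting onto $H$ proves (c).

To prove (A.6), let $\langle P\rangle_c$ be the row vector with $P_j$ in column $j/c$, for $0\le j<c$, and zeros elsewhere. Adding rows cannot lower the rank. It is therefore enough to treat three pairwise coprime sizes, and two sizes that are not coprime.

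*Three pairwise coprime sizes $c_1<c_2<c_3$.* The three grids have no common points in $(0,1)$. For $c\in\{c_2,c_3\}$ with $c\ge3$, take the rows $\langle V^c\rangle_c$ and $\langle W^c\rangle_c-\langle W^{c_1}\rangle_{c_1}$. In columns $1/c$ and $2/c$, their determinant is a nonzero multiple of $rs(s-r)$. The corresponding rows for the other sizes vanish in these columns.

If $c_2\ge3$, we obtain two such blocks. Otherwise $(c_1,c_2)=(1,2)$, and the rows $\langle V\rangle_1$ and $\langle V^2\rangle_2$ give a second block, in columns $0$ and $1/2$, with determinant $2v_0^2v_1\ne0$. In either case $\rho\ge4$ throughout $E$.

*Two sizes $c<d$ with $g=\gcd(c,d)\ge2$.* Put $e=c/g$ and $n=d/g$, so that $e<n$ and $d\ge2n\ge4$. After rescaling, the system contains the rows
$$
\begin{aligned}
R_1&=\langle(1+rt)^c\rangle_c,\\
R_2&=\langle(1+rt)^d\rangle_d,\\
R_3&=\langle(1+st)^d\rangle_d-w_0^{c-d}\langle(1+st)^c\rangle_c,\\
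R_4&=\langle(1+rt)^n(1+st)^{d-n}\rangle_d-(v_0w_0^{g-1})^{e-n}\langle(1+rt)^e(1+st)^{c-e}\rangle_c.
\end{aligned}
$$
The last row comes from the shared fraction $1/g$. All entries are rational functions of $(r,s,p')$. As $p'\to1$ with $(r,s)$ fixed, $v_0$ has a nonzero limit and $w_0\to\infty$, so the subtracted terms tend to zero. Neither $1/d$ nor $(d-1)/d$ lies on the grid of size $c$.

First, the minor of $R_1,R_2$ in columns $0,1/d$ is $dr\ne0$. So $\rho\ge2$.

Second, the minor of $R_1,R_2,R_3$ in columns $0,1/d,(d-1)/d$ is $d^2rs(s^{d-2}-r^{d-2})$. So $\rho\ge3$ unless $s=-r$. When $s=-r$, use columns $0,1/d,2/d$ instead. As $p'\to1$, this minor tends to
$$
2dr\left\{\binom d2r^2-\iota\,cr\right\},
$$
where $\iota=1$ if $d=2c$ and $\iota=0$ otherwise. The limit vanishes for at most one $r\ne0$. For every other $r$, the minor vanishes at only finitely many $p'$. Hence $\dim\{\rho\le2\}\le1$.

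Third, take rows $R_3,R_1,R_4,R_2$ and columns $0,1/c,1/d,(d-1)/d$. As $p'\to1$, the entries tend to polynomials in $(r,s)$. Since $n<d-1$, setting $s=0$ in the limit gives
$$
\begin{pmatrix}1&0&0&0\\1&cr&0&0\\1&*&nr&0\\1&*&dr&dr^{d-1}\end{pmatrix},
$$
which is nonsingular. This minor is therefore not identically zero, and $\dim\{\rho\le3\}\le2$. This proves (A.6).

**Part (d).** Let $c<d$ be coprime. Put
$$
u=\frac{v_1}{V(1)}=\frac{p(a-b')}{\pi-b'},\qquad z=\frac{w_1}{W(1)}=\frac{p(a'-a)}{a'-\pi},
$$
$$
B_c(u)=[(1-u+ut)^c]_c,\qquad \ell(u)=\{B_c(u)/B_d(u)\}^{1/(d-c)}.
$$
The only shared fractions are $0$ and $1$, so (A.4) holds if
$$
V(1)=\ell(u),\qquad W(1)=\ell(z),\qquad a'=\ell(u)^cB_c(u). \tag{A.7}
$$

*A curve of solutions.* Let $\theta_0$ have $p=1/2$, $a=0.6$, $b=0.2$ and $H_0(\xi)=0.4+0.2\xi$. Then $\pi=0.4$, $B_c=B_d=H_0$ and $\ell=1$. For each $a'\in[0.7,0.9]$, the equations (A.7) are solved by
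$$
u=5a'-2,\qquad b'=0.4-\frac{0.2}{2u-1},\qquad p'=\frac{\pi-b'}{\Delta}.
$$
Here $u\in[3/2,5/2]$, $z\in[1/6,3/10]$, $b'\in[0.3,0.35]$ and $p'\in(0,1)$. The curve (A.3) is $H'(\xi)=H_0\{z+(u-z)\xi\}$, which is positive and strictly increasing.

*Reduction to one equation.* Let $\theta$ lie in a small neighbourhood $U$ of $\theta_0$, and let $a'\in[0.7,0.9]$. By the implicit function theorem, the last equation of (A.7) determines $u$, and hence $b'$, smoothly in $(\theta,a')$. By (A.5), the first equation then determines $p'$, and the second becomes
$$
\Psi(\theta,a')=(\pi-b')\left\{\frac1{\ell(u)}-1\right\}+(a'-\pi)\left\{\frac1{\ell(z)}-1\right\}=0.
$$
If $U$ is small enough, continuity shows that every root $a'\in[0.7,0.9]$ gives an admissible equivalent parameter with $a'\ne a$.

*A sign change.* Define $\theta_\varepsilon$ by adding $\varepsilon j(d-j)/\{d(d-1)\}$ to $H_0(j/d)$ for $0<j<d$. This leaves $B_c$ unchanged and adds $\varepsilon u(1-u)$ to $B_d(u)$. Therefore
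$$
\Psi(\theta_\varepsilon,a')=\frac{\varepsilon\,\psi(a')}{d-c}+O(\varepsilon^2),\qquad
\psi(a')=(\pi-b')\frac{u(1-u)}{H_0(u)}+(a'-\pi)\frac{z(1-z)}{H_0(z)},
$$
where $u,z,b'$ take their values at $\theta_0$. At $a'=0.7$ we have $(u,z,b')=(3/2,1/6,0.3)$, and at $a'=0.9$ we have $(u,z,b')=(5/2,3/10,0.35)$. Hence
$$
\psi(0.7)=-\tfrac3{28}+\tfrac5{52}<0,\qquad \psi(0.9)=-\tfrac5{24}+\tfrac{21}{92}>0.
$$
For small $\varepsilon>0$, the function $\Psi(\theta_\varepsilon,\cdot)$ has opposite signs at the two endpoints. The same is true for every $\theta$ in a neighbourhood of $\theta_\varepsilon$, and the intermediate value theorem gives a root. This completes the proof of Theorem 3. $\square$

### A.5 Proof of the Special-Curves Result

**Part (a).** Extend $H$ linearly to $\mathbb R$, and define $u$ and $z$ as above. Choose $b'$ close to $b$, with $b'<b$ if $b>0$ and $b'>0$ otherwise. Set $a'=H(u)$ and $p'=(\pi-b')/\Delta$. Then $a'\le1$, because either $u<1$, or $a<1$ and $u$ is close to $1$.

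By (A.5), $V(1)=W(1)=1$. For a linear curve,
$$
[P]_c=\varphi P(1)+\frac{a-\varphi}{c}\,\frac{dP}{dt}(1),
$$
so (A.3) gives $h'(k,c)=H\{z+(u-z)k/c\}$. This depends only on $k/c$ and equals $a'$ at $k=c$. It is positive and strictly increasing, since $(z,u)$ is close to $(0,1)$. We have found an equivalent parameter with $b'\ne b$.

**Part (b).** Fix a linear $H$ and the triple $\eta'$ just constructed, and let $g=\gcd(c,d)$. The system (A.4) reduces to $g+2$ linear equations: one for each of the $g+1$ shared fractions, and $[V^c]_c=a'$. There are $m=c+d-g\ge g+3$ unknowns, so the solutions include a line through $H$.

Only one solution is a linear curve, because for linear curves (A.4) prescribes the value at $u\ne1$, and $H(1)=a$ is fixed. Solutions close to $H$ are positive and strictly increasing, and so are the curves $H'$ they produce. They are therefore nonlinear and not identified.

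**Part (c).** Suppose that $\theta'\ne\theta$ is equivalent to $\theta$. By Theorem 3(b), $v_0\ne0$ and $w_1\ne0$. Write $\lambda=V(1)$ and $\mu=W(1)$, so that $\mu$ and $w_0$ are positive and distinct. Without dilution, (A.3) is
$$
h'(k,c)=a\lambda^k\mu^{c-k}-(a-\varphi)v_0^kw_0^{c-k}.
$$
With three sizes, the exponential sum $a\mu^c-(a-\varphi)w_0^c-\varphi'$ would have three zeros in $c$. This is impossible, since $\mu\ne w_0$.

Now take sizes $c=ge<d=gn$, with $g\ge3$ and $e,n$ coprime. Put $\omega=\lambda/\mu$ and $\nu=v_0/w_0\ne0$. These are distinct because $N$ is invertible. With $\delta_y$ denoting a unit mass at $y$, the shared fractions $i/g$, $i=0,1,2,3$, show that the signed measures
$$
a\mu^c\delta_{\omega^e}-(a-\varphi)w_0^c\,\delta_{\nu^e}\qquad\text{and}\qquad a\mu^d\delta_{\omega^n}-(a-\varphi)w_0^d\,\delta_{\nu^n}
$$
have the same moments of orders $0$ to $3$. Their difference has at most four atoms, so the measures are equal by the Vandermonde determinant.

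As $e$ and $n$ are coprime and $\omega\ne\nu$, we cannot have both $\omega^e=\nu^e$ and $\omega^n=\nu^n$. So one of the measures, and hence each, has two atoms of opposite sign. Equating positive parts and negative parts gives $\mu^c=\mu^d$ and $w_0^c=w_0^d$. Then $\mu=w_0=1$, a contradiction. This proves Proposition 2. $\square$
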